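# A short proof of Pikaart's partition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pikaart proved that, for $g$ large compared with $k$, the moduli space $\overline M_{g,n}$ has an orbifold partition that filters cohomology up to degree $k$. We give a short proof based on one rule: list the components of a stable curve from heaviest to lightest, and stop at the first that outweighs everything remaining. The resulting partition does not depend on $k$, and it gives a smaller genus bound, uniform in $n$.

## 1. Introduction

We work over $\mathbb C$, with rational cohomology, and assume $2g-2+n>0$. Moduli spaces are regarded as orbifolds, that is, smooth Deligne–Mumford stacks.

An *orbifold partition* of an irreducible orbifold $X$ is a filtration by Zariski closed subsets
$$X=X_0\supset X_1\supset\dots\supset X_{N+1}=\emptyset$$
such that each $Y_\alpha=X_\alpha\setminus X_{\alpha+1}$ is an orbifold. Its *parts* are the connected components of the $Y_\alpha$. It *filters cohomology up to degree $k$* if the Gysin maps
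$$H^{j-2c_\alpha}(Y_\alpha)(-c_\alpha)\longrightarrow H^j(X\setminus X_{\alpha+1}),\qquad c_\alpha=\operatorname{codim}Y_\alpha,$$
are injective for all $j\le k$ and all $\alpha$.

### Previous results

Put $\ell=\lfloor k/2\rfloor+1$. The main theorem of Pikaart [P, Corollary 4.5] says that if
$$g>\beta:=\ell^2(2+1/\ell)^{\ell+1},$$
then $\overline M_{g,n}$ has an orbifold partition that has $M_{g,n}$ as its open part, is coarser than the stratification by topological type, and filters cohomology up to degree $k$. He deduced that the stable cohomology of $M_{g,n}$ is pure.

I know of no other proof of the partition theorem. Purity now also follows from the Madsen–Weiss theorem [MW], which does not provide a partition and is not used here. Teleman [T, §5] uses a related decomposition, by the type of the component carrying a chosen marked point. It needs a marked point, and its Euler class argument applies where that component has large genus. This condition already fails on some boundary divisors.

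### What is new

**Theorem.** *For every $(g,n)$ there is an orbifold partition of $\overline M_{g,n}$ that has $M_{g,n}$ as its open part, is coarser than the stratification by topological type, and filters cohomology up to degree $k$ for every $k\ge0$ such that*
$$g\ \ge\ (2k+1)\,2^{\lfloor k/2\rfloor+1}.$$

This contains Pikaart's theorem for all $k$ and $n$. Indeed, Bernoulli's inequality gives $(1+\frac1{2\ell})^{\ell+1}>\frac32$, so
$$\beta>3\ell^2\,2^\ell\ge(4\ell-1)2^\ell\ge(2k+1)2^\ell .$$
For example, when $k=9$ the condition $g>2834$ becomes $g\ge608$.

The main point is the simpler proof. Most of the work in [P] lies in constructing the partition. Pikaart fixes $k$, discards graphs with many edges, and chooses a threshold function depending on $k$. He shows that the "weak" subgraphs it defines are closed under unions, follows the maximal one through several kinds of contraction, and orders the parts by a separate index. This takes the ten propositions of [P, §3], and he remarks that he was unable to make the construction canonical.

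Here all of this is replaced by one stopping rule and two short lemmas (§2). There is no truncation, no threshold function and no dependence on $k$. The same rule gives both the parts and their order.

The overall strategy remains Pikaart's: keep some large components smooth, let the others degenerate freely, and use Harer stability to show that multiplication by each normal Euler class is injective in low degrees. The last step is the criterion of Atiyah and Bott [AB, §1].

### Standard facts used

A *graph* means a connected stable graph of genus $g$ with $n$ numbered legs. A vertex $v$ has genus $g_v$ and valence $n_v$, counting half-edges and legs. We write $\Gamma/F$ for the contraction of a set $F$ of edges.

We use three facts, all of which are also inputs to [P]. For the first two see [ACG, Chapters XI–XIII] and [GP, Appendix A].

**(A) Charts.** A stable curve with dual graph $\Delta$ is the centre of an orbifold chart of $\overline M_{g,n}$ whose coordinates include one function $t_e$ for each edge $e$ of $\Delta$. The curve at a point of this chart has dual graph $\Delta/\{e:t_e\ne0\}$.

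**(B) Gluing.** For a graph $\Gamma$, the gluing map
$$\xi:\prod_v\overline M_{g_v,n_v}\longrightarrow\overline M_{g,n}$$
is finite and unramified, of codimension equal to the number of edges of $\Gamma$. A point of its source is a stable curve, with dual graph $\Delta$ say, together with a set $F$ of edges of $\Delta$ and an isomorphism $\Delta/F\cong\Gamma$. The normal bundle of $\xi$ has Euler class $\prod(-\psi_a-\psi_{a'})$. The product runs over the edges $\{a,a'\}$ of $\Gamma$, and $\psi_a$ is the cotangent class at the half-edge $a$.

**(C) Harer stability** [H], in the form given in [L, Proposition 2.2]. If $h\ge\max(2,2k+1)$, then for every $p\ge 0$ the ring homomorphism
$$H^*(M_h)[u_1,\dots,u_p]\longrightarrow H^*(M_{h,p}),\qquad u_i\mapsto\psi_i,$$
is an isomorphism in degrees $\le k$. This is the range used in [P]. It lies within the range proved in [W, Theorems 1.1 and 1.2].

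## 2. The core of a graph

Give each vertex of a graph $\Gamma$ the *weight*
$$w(v)=g_v+\frac{2g_v-2+n_v}{2g-2+n}.$$
The fractions are positive and sum to $1$. So, if $b$ is the first Betti number of $\Gamma$,
$$g_v<w(v)\le g_v+1,\qquad \sum_v w(v)=g+1-b.$$
Contracting an edge between two different vertices adds their weights. Contracting a loop adds $1$ to the weight of its vertex. In both cases all other weights are unchanged.

List the vertices as $v_1,\dots,v_m$, with weights $w_1\ge\dots\ge w_m$, and define the remainders
$$r_i=g+1-(w_1+\dots+w_i),\qquad 0\le i\le m.$$

**Definition.** Let $s\ge1$ be the first index with $w_s>r_s$, and put $s=m$ if there is none. The *core* of $\Gamma$ is $\{v_1,\dots,v_s\}$. The *label* of $\Gamma$ is
$$\lambda(\Gamma)=(w_1,\dots,w_s,0,0,\dots).$$
Labels are ordered lexicographically. A *core edge* is an edge with at least one end in the core.

If $s<m$, then $w_{s+1}\le r_s<w_s$. So the core does not depend on how ties were ordered.

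**Lemma 1.**

(a) *Suppose $s<m$. If a graph $\Delta$ has $s$ distinct vertices of weights $w_1,\dots,w_s$, then these form the core of $\Delta$.*

(b) *Contracting a non-core edge of $\Gamma$ leaves the core and the label unchanged.*

(c) *Contracting a core edge of $\Gamma$ strictly increases the label.*

*Proof.* (a) The other vertices of $\Delta$ have total weight at most $r_s<w_s$. So the sorted weights of $\Delta$ begin with $w_1,\dots,w_s$, and the rule stops at the same place.

(b) If there is a non-core edge, then $s<m$. Contracting it does not affect $v_1,\dots,v_s$, so (a) applies.

(c) Let $v_i$ be the end of the edge that comes first in the list, so $i\le s$. The new vertex has a weight $w>w_i$. Let $j\le i$ be the first index with $w>w_j$. The sorted weights of the contracted graph begin with
$$w_1,\dots,w_{j-1},w.$$
The rule does not stop before place $j$, because it did not for $\Gamma$. So the new label agrees with the old one before place $j$ and is larger at place $j$. ∎

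**Lemma 2.** *Let $h\ge1$ be an integer. If $\Gamma$ has $c$ edges and $g\ge h\,2^{c+1}$, then every core vertex has genus at least $h$.*

*Proof.* Since $\Gamma$ is connected, $m+b=c+1$. Since $r_{i-1}=w_i+r_i$, the inequality $w_i\le r_i$ implies $r_i\ge r_{i-1}/2$. If it held for every $i$, we would get
$$b=r_m\ge\frac{g+1}{2^m}>2^b,$$
which is impossible. So $w_s>r_s$, and therefore
$$w_s>\frac{r_{s-1}}2\ge\frac{g+1}{2^s}\ge\frac{g+1}{2^{c+1}}>h.$$
A core vertex $v$ thus has $g_v\ge w(v)-1>h-1$. ∎

Call a graph *reduced* if all its edges are core edges. Let $\operatorname{red}\Delta$ be obtained from $\Delta$ by contracting all non-core edges. By Lemma 1(b), it is reduced and has the same label as $\Delta$.

Applying Lemma 1 one edge at a time gives the following dichotomy for any set $F$ of edges of $\Delta$.

> **(∗)** If $F$ contains no core edge, then $\Delta/F$ has the same core, label and reduction as $\Delta$. Otherwise $\lambda(\Delta/F)>\lambda(\Delta)$.

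For the second case, contract a core edge first. No later contraction can lower the label.

## 3. Proof of the theorem

### Step 1. The partition

List the reduced graphs, up to isomorphism, as $\Gamma_0,\dots,\Gamma_N$ with weakly decreasing labels. Let $Y_\alpha\subset\overline M_{g,n}$ be the locus of curves whose dual graph has reduction $\Gamma_\alpha$. It is a union of strata of the stratification by topological type. Put
$$U_\alpha=Y_0\cup\dots\cup Y_\alpha,\qquad X_\alpha=Y_\alpha\cup\dots\cup Y_N .$$

Take a curve in $Y_\alpha$, with dual graph $\Delta$, and its chart (A). By (∗), a point of the chart lies in $Y_\alpha$ if $t_e=0$ for every core edge $e$ of $\Delta$. Otherwise it has a larger label, and so lies in $U_{\alpha-1}$.

It follows that every $U_\alpha$ is open, and hence Zariski open, being constructible. It also follows that $Y_\alpha$ is a closed suborbifold of $U_\alpha$, locally a coordinate subspace. Its codimension is the number of edges of $\Gamma_\alpha$. So $X_\bullet$ is an orbifold partition.

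A graph with an edge has a core edge, since it is connected and its core is nonempty. So the edgeless graph is the reduction only of itself, and by (∗) it has the strictly largest label. Hence $Y_0=M_{g,n}$.

### Step 2. Each part is covered by a product

Fix $\alpha$, write $\Gamma=\Gamma_\alpha$ and $Y=Y_\alpha$, and let $S$ be the core of $\Gamma$. In the source of the gluing map $\xi$ of $\Gamma$, consider the open subset
$$P=\prod_{v\in S}M_{g_v,n_v}\times\prod_{v\notin S}\overline M_{g_v,n_v}.$$
We claim that $\xi^{-1}(Y)=P$.

By (B), a point of the source is a curve $C$ with dual graph $\Delta$ and an isomorphism $\Delta/F\cong\Gamma$. It lies in $P$ exactly when no edge of $F$ is contracted into a vertex of $S$.

Suppose $C\in Y$. Then $\lambda(\Delta)=\lambda(\Gamma)=\lambda(\Delta/F)$. By (∗), no edge of $F$ meets the core of $\Delta$, and that core is identified with $S$. So the point lies in $P$.

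Conversely, suppose the point lies in $P$. If $F$ is empty, then $\Delta\cong\Gamma$ and $C\in Y$. Otherwise $\Gamma$ has a vertex outside $S$. The vertices of $S$ occur in $\Delta$ with the same weights, and no edge of $F$ meets them. By Lemma 1(a) they form the core of $\Delta$. Then (∗) gives $\operatorname{red}\Delta\cong\operatorname{red}\Gamma=\Gamma$, so $C\in Y$. This proves the claim.

The map $\xi:P\to Y$ is therefore finite and unramified. It is surjective by the definition of $Y$. Since $P$ and $Y$ are smooth of the same dimension, it is a finite étale cover. Consequently $Y$ is connected, $\xi^*:H^*(Y)\to H^*(P)$ is injective by transfer, and the normal bundle $\nu$ of $Y$ pulls back to the normal bundle of $\xi$.

### Step 3. The Gysin maps are injective

Assume $g\ge(2k+1)2^{\lfloor k/2\rfloor+1}$. Let $\iota:Y\to U_\alpha=\overline M_{g,n}\setminus X_{\alpha+1}$ be the inclusion, and let $c$ be its codimension. We must show that $\iota_*$ is injective on $H^{j-2c}(Y)$ for $j\le k$. This is trivial if $c=0$ or $2c>k$, so assume $1\le c\le k/2$.

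By Lemma 2, every $v\in S$ has $g_v\ge2k+1$. Put
$$A=\bigotimes_{v\in S}H^*(M_{g_v})\otimes\bigotimes_{v\notin S}H^*(\overline M_{g_v,n_v}).$$
Let $R$ be the polynomial ring over $A$ with one variable $u_a$ of degree $2$ for each half-edge or leg $a$ at a vertex of $S$. By (C) and the Künneth formula, the ring homomorphism $R\to H^*(P)$ with $u_a\mapsto\psi_a$ is an isomorphism in degrees $\le k$.

Since $\Gamma$ is reduced, each edge $\{a,a'\}$ has a half, say $a$, at a vertex of $S$. So $\psi_a+\psi_{a'}$ is the image of $u_a+q$, where $q$ is either a different variable $u_{a'}$ or an element of $A$. The polynomial $u_a+q$ is monic in $u_a$, so it is not a zero divisor in $R$. Neither is a product of such polynomials. Hence multiplication by
$$\xi^*e(\nu)=\prod_{\{a,a'\}}(-\psi_a-\psi_{a'})$$
is injective from $H^{j-2c}(P)$ to $H^j(P)$ for $j\le k$.

Now let $x\in H^{j-2c}(Y)$ satisfy $\iota_*x=0$. The self-intersection formula gives $e(\nu)\,x=\iota^*\iota_*x=0$. Pulling back to $P$ gives $\xi^*x=0$, and so $x=0$. This proves the theorem. ∎

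## 4. Purity of the stable cohomology

For completeness we recall how Pikaart's main application follows.

**Corollary** [P, Corollary 4.6]. *If $g\ge2k+1$, then $H^k(M_{g,n})$ is pure of weight $k$, and $H^k(\overline M_{g,n})\to H^k(M_{g,n})$ is surjective.*

*Proof.* We may assume $k\ge1$. Choose $G\ge g$ so large that the partition of $\overline M_G$ filters cohomology up to degree $k+1$. By the Gysin sequences, each restriction $H^j(U_\alpha)\to H^j(U_{\alpha-1})$ is surjective for $j\le k$. So $H^j(M_G)$ is a quotient of $H^j(\overline M_G)$, and is pure of weight $j$.

For $j\le k$, the stability isomorphisms $H^j(M_G)\cong H^j(M_g)$ respect mixed Hodge structures [L, (2.5)]. The classes $\psi_i$ have type $(1,1)$, so (C) shows that $H^k(M_{g,n})$ is pure of weight $k$. Finally, the image of $H^k(\overline M_{g,n})$ in $H^k(M_{g,n})$ is the weight subspace $W_k$, by the orbifold form of [D, Corollaire 3.2.17]. By purity, this is the whole space. ∎

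## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523–615.

[ACG] E. Arbarello, M. Cornalba and P. Griffiths, *Geometry of Algebraic Curves, Volume II*, Grundlehren Math. Wiss. 268, Springer, 2011.

[D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[GP] T. Graber and R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003), 93–109. arXiv:math/0104057.

[H] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985), 215–249.

[L] E. Looijenga, *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map*, J. Algebraic Geom. 5 (1996), 135–150. arXiv:alg-geom/9401005.

[MW] I. Madsen and M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007), 843–941.

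[P] M. Pikaart, *An orbifold partition of $\overline M{}^n_g$*, in The Moduli Space of Curves, Progr. Math. 129, Birkhäuser, 1995, 467–482. Numbering and constants refer to arXiv:alg-geom/9503019.

[T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012), 525–588. arXiv:0712.0160.

[W] N. Wahl, *Homological stability for mapping class groups of surfaces*, in Handbook of Moduli, Volume III, International Press, 2013, 547–583. arXiv:1006.4476.
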